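\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\po}{\RR_+^N}
\newcommand{\h}{H^N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Face Counts without Symmetry]{Face Counts of Projected Hypercubes and Orthants without Symmetry or General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the hypercube or the positive orthant in $\RR^N$, and let $A$ be a random $n\times N$ matrix. Donoho and Tanner showed that $\EE f_k(AQ)/f_k(Q)=1-P_{N-n,N-k}$, a fair-coin probability, when the nullspace of $A$ is sign-symmetric and in general position. We remove both hypotheses for matrices with i.i.d.\ entries. If the entries have mean zero and sufficiently many moments, and $k\le(1-\eps)N$, the formula holds with error $O(N^{-\alpha})$ for an absolute $\alpha>0$. The entries may be skewed and discrete. Thus the whole profile of the phase transition, inside its window of width $\sqrt N$, is universal.

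The same estimate holds for each individual face. It gives the probability that a prescribed nonnegative or box-constrained vector is determined by $n$ linear measurements, and it extends Wendel's theorem to asymmetric distributions. For the hypercube we also prove a bound valid for every matrix: the error in the formula is at most twice the fraction of vanishing maximal minors.
\end{abstract}

\maketitle

\section{Introduction}

A real $n\times N$ matrix $A$ maps the hypercube $\h=[0,1]^N$ onto a zonotope, and the orthant $\po$ onto a polyhedral cone. When $n<N$, faces can be lost on the way. We write $f_k(Q)$ for the number of $k$-dimensional faces of a polyhedron $Q$, and assume throughout that $0\le k<n<N$.

\subsection{Symmetric Projections}
Put
\[
P_{m,M}=2^{-M+1}\sum_{\ell=0}^{m-1}\binom{M-1}{\ell}.
\]
Using a theorem of Wendel \cite{We}, Donoho and Tanner \cite{DT} proved that
\begin{equation}\label{eq:DT}
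\frac{\EE f_k(AQ)}{f_k(Q)}=1-P_{N-n,N-k},\qquad Q\in\{\h,\po\},
\end{equation}
under two hypotheses on the nullspace $\cN(A)$. It must be \emph{orthant-symmetric}: its law is unchanged when the signs of coordinates are changed. It must also be \emph{generic}: almost surely no $n\times n$ minor of $A$ vanishes.

If $k/n\to\rho$ and $n/N\to\delta$, with $\rho,\delta\in(0,1)$, then \eqref{eq:DT} tends to $1$ below the weak threshold $\rho_W(\delta)=\max(0,2-\delta^{-1})$ and to $0$ above it. The change takes place in the window $|2n-N-k|=O(\sqrt N)$.

Later work weakens the hypotheses in two ways. Tikhomirov \cite{Ti} removes general position from Wendel's theorem for i.i.d.\ subgaussian entries, but keeps symmetry. Universality theorems such as \cite{BLM,OT,MRSS} locate thresholds for broad classes of matrices, but do not resolve the window. Section \ref{sec:contrast} gives details.

\subsection{Projections without Symmetry}
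Our main result needs neither hypothesis, and it is valid inside the window.

\begin{theorem}[Universality of Face Counts]\label{thm:main}
There are absolute constants $p\ge4$ and $\alpha>0$ with the following property. Let the entries of $A$ be independent copies of a random variable $\xi$ with
\[
\EE\xi=0,\qquad \EE\xi^2=1,\qquad \EE|\xi|^p\le\Lambda .
\]
Let $\eps>0$ and $k\le(1-\eps)N$. Then, for $Q=\po$ and for $Q=\h$,
\[
\left|\frac{\EE f_k(AQ)}{f_k(Q)}-(1-P_{N-n,N-k})\right|\le CN^{-\alpha},
\]
where $C$ depends only on $\Lambda$ and $\eps$.
\end{theorem}

After centering and scaling, this covers biased Bernoulli, Poisson, exponential and lognormal entries. We have not optimized $p$ or $\alpha$; the proof gives a large $p$ and a small $\alpha$. Let $\Phi$ be the standard normal distribution function. The central limit theorem for coin tossing gives the following consequence.

\begin{corollary}[Profile of the Weak Transition]\label{cor:profile}
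In the setting of Theorem \ref{thm:main}, uniformly in $n$ and $k$ as $N\to\infty$,
\[
\frac{\EE f_k(AQ)}{f_k(Q)}=\Phi\left(\frac{2n-N-k}{\sqrt{N-k}}\right)+o(1).
\]
\end{corollary}

In particular, skewness does not move the transition even on the scale $\sqrt N$.

\subsection{A Single Face}
When $\xi$ is asymmetric, the $k$-faces of the hypercube are no longer statistically equivalent. Nevertheless each of them obeys the same law.

\begin{theorem}[Universality for Each Face]\label{thm:face}
In the setting of Theorem \ref{thm:main}, fix $x_0$ in the relative interior of a $k$-face of $Q$. The probability that $x_0$ is the only solution of $Ax=Ax_0$ in $Q$ differs from $1-P_{N-n,N-k}$ by at most $CN^{-\alpha}$.
\end{theorem}

Take $Q=\po$ and $k=0$, and note that $1-P_{N-n,N}=P_{n,N}$.

\begin{corollary}[Wendel's Theorem without Symmetry]\label{cor:wendel}
Let $X_1,\dots,X_N\in\RR^n$, $N>n$, have coordinates which are independent copies of $\xi$ as above. Then
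\[
\bigl|\Prob\{0\notin\operatorname{conv}(X_1,\dots,X_N)\}-P_{n,N}\bigr|\le C(\Lambda)N^{-\alpha}.
\]
\end{corollary}

\subsection{A Non-Asymptotic Result for All Zonotopes}
For the total face count of a zonotope, no randomness is needed.

\begin{theorem}[Arbitrary Zonotopes]\label{thm:zono}
Let $A$ be any real $n\times N$ matrix, and let $\pi(A)$ be the fraction of its $n\times n$ minors that vanish. Then
\[
1-P_{N-n,N-k}-2\pi(A)\le\frac{f_k(A\h)}{f_k(\h)}\le1-P_{N-n,N-k}.
\]
\end{theorem}

The upper bound and the case $\pi(A)=0$ are classical. For i.i.d.\ entries from any fixed nondegenerate law, $\EE\pi(A)\to0$ as $n\to\infty$ \cite{Ko}. If the law has mean zero and finite variance, $\EE\pi(A)$ is exponentially small in $n$ \cite{RT}. Theorem \ref{thm:zono} averages over the sign patterns of the faces, so it gives no such information about the orthant or about a prescribed face.

\subsection{Contents}
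Section \ref{sec:proof} derives the theorems from a sequence of lemmas. Section \ref{sec:contrast} compares results and methods with earlier work, and Section \ref{sec:cs} gives a consequence for compressed sensing. Lemmas not proved where they are stated are proved in Section \ref{sec:more}.

\section{Proof of Main Results}\label{sec:proof}

We detect the loss or survival of a face through the value of a quadratic program. We then deform $A$ into a Gaussian matrix and follow the law of this value. The main tool is Lemma \ref{lem:smooth}: once $A$ has a very small Gaussian component, the law of the optimizer depends slowly on each entry.

\subsection{Two Conditions on a Face}
At a relative interior point of a $k$-face $F$ of $Q$, the cone of feasible directions is
\[
\cC_F=\{x:\sigma_ix_i\ge0\text{ for }i\in I\}.
\]
Here $K$ is the set of the $k$ coordinates that vary on $F$, $I$ is its complement, and $\sigma_i=\pm1$. The dual cone is $\cC_F^*=\{s:s_K=0,\ \sigma_is_i\ge0\text{ for }i\in I\}$. Consider the conditions

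\medskip
\begin{tabular}{ll}
(Transverse): & $\cN(A)\cap\cC_F=\{0\}$,\\
(Boundary): & $A^Ty\in\cC_F^*$ for some $y\ne0$.
\end{tabular}
\medskip

\noindent The first comes from \cite{DT}, and is equivalent to the uniqueness in Theorem \ref{thm:face}.

\begin{lemma}\label{lem:faces}
For every matrix $A$, (Transverse) implies (Boundary). The number $f_k(AQ)$ is at least the number of $k$-faces of $Q$ satisfying (Transverse), and at most the number satisfying (Boundary).
\end{lemma}

Write $M=N-k$ and $P=P_{N-n,N-k}$. By Lemma \ref{lem:faces}, Theorems \ref{thm:main} and \ref{thm:face} follow from two one-sided bounds.

\begin{proposition}\label{prop:two}
In the setting of Theorem \ref{thm:main}, for every $k$-face $F$,
\begin{align*}
\Prob\{\text{\rm (Transverse) fails}\}&\le P+CN^{-\alpha},\\
\Prob\{\text{\rm (Boundary) holds}\}&\le1-P+CN^{-\alpha}.
\end{align*}
\end{proposition}

\subsection{Reductions and Conventions}\label{sec:conv}
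Positive constants $C,c$ depend only on $\Lambda$ and $\eps$, and $N$ is assumed large. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-d})$ for every $d$, uniformly in the parameters other than $\Lambda,\eps$. Unmarked norms are Euclidean or operator norms. We write $B_i$ for a column of $B$, and $B_J$ for a set of columns.

Put $L=\lceil N^\gamma\rceil$, where $\gamma>0$ is a small absolute constant. We write $X\lesssim Y$ if $X\le L^{d}Y$ for an absolute exponent $d$ that does not depend on $\gamma$. Finitely many such exponents occur, and we take $\gamma$ so small that each factor $L^d$ is at most $N^{1/100}$. We set $p=1+4/\gamma$ and $\alpha=\gamma/2$.

\emph{Dimensions.} Both conditions persist when rows are added to $A$. By Hoeffding's inequality, $P\ge1-e^{-cN}$ for $n-k\le\lceil M/4\rceil$, and $P\le e^{-cN}$ for $n-k\ge\lfloor3M/4\rfloor$. Beyond these two values, each bound of Proposition \ref{prop:two} is either trivial or follows from the bound at the nearer value. So we may assume
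\begin{equation}\label{eq:dims}
n-k\ge\eps N/4,\qquad N-n\ge\eps N/4 .
\end{equation}

\emph{Truncation.} Replace $\xi$ by $\xi1_{|\xi|\le L/4}$, whose mean $\bar\xi$ is $O(N^{-4})$. With probability $|\bar\xi|/(1+|\bar\xi|)$, replace it again by $-\operatorname{sgn}\bar\xi$. The mean is now zero, and $A$ has changed with probability $O(N^{-2})$. Rescaling affects neither condition. So we may assume that $\xi$ has mean $0$ and variance $1$, with $|\xi|\le L/2$ and $\EE\xi^4\le C$.

\emph{Signs.} Put $\sigma_i=1$ for $i\in K$, and multiply column $i$ of $A$ by $\sigma_i$. The cone becomes $\cC=\{x:x_I\ge0\}$.

\emph{A path of laws.} Let $\mu_0$ be the law of $\xi$. Let $\mu_1$ be the two-point law with mean $0$, variance $1/2$ and third moment $\EE\xi^3$; its atoms are bounded by $C$. Let $\mu_2$ be the point mass at $0$. Define the mixtures $\mu_\lambda$, $0\le\lambda\le2$, by piecewise linear interpolation. Then $\mu_\lambda$ has variance $1-\lambda/2$. Let $W_\lambda$ have independent entries $\sigma_i\zeta_{ji}$ with $\zeta_{ji}\sim\mu_\lambda$, and let $G$ be an independent standard Gaussian matrix. We call the matrices
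\[
B=W_\lambda+\sqrt t\,G,\qquad \lambda/2\le t\le2,
\]
\emph{admissible}. They include $A=W_0$. In proving statements that hold w.o.p., we may set to zero the entries of $G$ exceeding $L/4$ in modulus. The entries of $B$ are then independent, centered and bounded by $L$, with variance at least $1/2$ and fourth moment at most $C$.

\begin{lemma}\label{lem:spread}
There is $c_0=c_0(\Lambda,\eps)\in(0,1)$ such that an admissible $B$ satisfies w.o.p., for all $x$ and $y$,
\begin{equation}\label{eq:spread}
\|B\|\le C\sqrt N,\quad \|Bx\|+\|x_I\|_1\ge c_0\sqrt N\|x\|,\quad \|B^Ty\|_1\ge c_0N\|y\|.
\end{equation}
\end{lemma}

\subsection{Two Quadratic Programs}
Let $u=N^{-1/2}1_I$. Define
\[
\cL_B(x,y)=Ly^TBx+\tfrac12\|x\|^2-\tfrac12\|y\|^2-a^Tx,\qquad
V(B)=\min_{x\in b+\cC}\ \max_{y\in\RR^n}\cL_B(x,y),
\]
with one of the two choices
\[
\text{(I)}\quad a=u,\ b=0;\qquad\qquad\text{(II)}\quad a=0,\ b=u/(L\sqrt N).
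\]
Statements that name neither program apply to both. The unique saddle point $z=z(B)=(x,y)$ is characterized by
\begin{equation}\label{eq:kkt}
y=LBx,\quad x\in b+\cC,\quad s:=LB^Ty+x-a\in\cC^*,\quad s^T(x-b)=0.
\end{equation}
Hence $\|z\|^2=a^Tx+b^Ts$, and so
\begin{equation}\label{eq:value}
\text{(I)}\quad\|z\|^2=u^Tx=-2V;\qquad\quad\text{(II)}\quad\|z\|^2=\frac{\|s\|_1}{LN}=2V.
\end{equation}

Let $Z_B$ be the skew-symmetric map $(x,y)\mapsto L(B^Ty,-Bx)$. Conditions \eqref{eq:kkt} say that
\begin{equation}\label{eq:vi}
\langle z+Z_Bz-(a,0),\,z'-z\rangle\ge0\quad\text{for all feasible }z'.
\end{equation}
Adding this to the corresponding inequality for $B+D$ gives
\begin{equation}\label{eq:lip}
\|z(B+D)-z(B)\|\le L(\|Dx\|+\|D^Ty\|).
\end{equation}
If $z(B+D)=(x',y')$, then $Ly^TDx'\le V(B+D)-V(B)\le Ly'^TDx$. Thus $V$ is $C^1$, and its derivative in the entry $(j,i)$ is $\partial_{ji}V=Ly_jx_i$.

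\begin{lemma}\label{lem:cert}
Suppose $B$ satisfies \eqref{eq:spread}.

{\rm(a)} If (Transverse) fails for $B$, then $\|z\|\ge c_0$ in {\rm(I)}. If (Boundary) holds for $B$, then $\|z\|\ge c_0$ in {\rm(II)}.

{\rm(b)} If $c_0/5\le\|z\|\le c_0/2$, then $\|x\|\ge c$ and $\|y\|\ge c$.
\end{lemma}

\begin{proof}
(a) A unit vector $x^*\in\cN(B)\cap\cC$ has $u^Tx^*\ge c_0$. Testing (I) at $c_0x^*$ gives $V\le-c_0^2/2$. If $y^*$ is a unit vector with $s^*=B^Ty^*\in\cC^*$, then in (II)
\[
\|y\|=L\|Bx\|\ge L\langle s^*,x\rangle\ge L\langle s^*,b\rangle=\|s^*\|_1/N\ge c_0 .
\]

(b) In (I), $\|x\|\ge u^Tx=\|z\|^2$. Also $c_0\|x\|\le\|z\|^2+o(1)$ by \eqref{eq:spread}. So $\|x\|\le\|z\|/2+o(1)$, which forces $\|y\|\ge\|z\|/2$. In (II), \eqref{eq:value} gives $\|B^Ty\|_1/N=\|z\|^2+o(1)$, and the left side lies between $c_0\|y\|$ and $C\|y\|$. So $c\le\|y\|\le\|z\|/2+o(1)$, which forces $\|x\|\ge\|z\|/2$.
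\end{proof}

For Gaussian matrices, the tests in (a) lose very little.

\begin{lemma}\label{lem:gauss}
Let $B=\sqrt t\,G$ with $1\le t\le2$. Then $\Prob\{\|z\|\ge c_0/4\}$ is at most $P+CL^{-1/2}$ in {\rm(I)}, and at most $1-P+CL^{-1/2}$ in {\rm(II)}.
\end{lemma}

\subsection{Three Properties of the Saddle Point}

\begin{lemma}[Delocalization]\label{lem:deloc}
For admissible $B$, w.o.p.\ $\|z(B)\|_\infty\lesssim N^{-1/2}$.
\end{lemma}

\begin{lemma}[Stability]\label{lem:stable}
Let $B$ be admissible, let $G'$ be an independent standard Gaussian matrix, and let $t_*=1/(4L^6N)$. Then w.o.p.
\[
|V(B+\sqrt{t_*}\,G')-V(B)|\lesssim N^{-1/4}.
\]
\end{lemma}

The third property holds around every deterministic matrix. For $\kappa>0$ put
\[
\Gamma_\kappa=\{(x,y):x\ne0,\ y\ne0,\ \|x\|_\infty\le\kappa\|x\|,\ \|y\|_\infty\le\kappa\|y\|\}.
\]

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $f$ be a Borel function vanishing outside $\Gamma_\kappa$, with $|f|\le1$. For $t>0$ put $\psi(W)=\EE f(z(W+\sqrt t\,G))$. Every partial derivative of $\psi$ of order $r\le5$ in the entries of a single row is bounded by $C(\kappa/\sqrt t)^r$, at every matrix $W$.
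\end{lemma}

\begin{proof}
Let $D=e_jv^T$ with $\|v\|_1\le\sqrt t/(2\kappa)$. For $z=(x,y)$ with $x,y\ne0$, put
\[
D^\perp(z)=\Pi_{y^\perp}D\,\Pi_{x^\perp},\qquad D^\parallel(z)=D-D^\perp(z),
\]
where $\Pi$ denotes orthogonal projection. On $\Gamma_\kappa$ the Hilbert--Schmidt norm obeys
\begin{equation}\label{eq:par}
\|D^\parallel(z)\|_{HS}\le\frac{|y_j|}{\|y\|}\|v\|+\frac{|v^Tx|}{\|x\|}\le\sqrt t .
\end{equation}
Let $\Omega=\{B:z(B)\in\Gamma_\kappa\}$ and $T_\theta(B)=B+\theta D^\perp(z(B))$. Conditions \eqref{eq:kkt} involve $B$ only through $Bx$ and $B^Ty$, so $z(T_\theta B)=z(B)$. Thus $T_\theta$ is a bijection of $\Omega$, with inverse $T_{-\theta}$.

We compute its Jacobian. Split $\Omega$ into finitely many Borel sets $\Omega_S$ according to the value of $S=K\cup\{i\in I:x_i>b_i\}$. Each is invariant under $T_\theta$. Let $\Pi_S$ be the projection onto $\RR^S\times\RR^n$, and let $H_B$ be the operator $\Pi_S(\mathrm{Id}+Z_B)$ on that space. It is the identity plus a skew-symmetric map, so $\det H_B\ge1$. On $\Omega_S$, the saddle point agrees with the smooth function $z_S(B)$ defined by the linear system
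\[
\Pi_S\bigl(z+Z_Bz-(a,0)\bigr)=0,\qquad x_i=b_i\quad(i\notin S).
\]
The differential of $z_S$ is $\dot B\mapsto-H_B^{-1}\Pi_SZ_{\dot B}z$. Differentiating the identity $Z_{D^\perp(z)}z=0$ in $z$ gives $Z_{dD^\perp[\dot z]}z=-Z_{D^\perp}\dot z$. Hence $dz_S\circ dD^\perp=H_B^{-1}\Pi_SZ_{D^\perp}$ on $\RR^S\times\RR^n$. By Sylvester's determinant identity, the smooth map $B\mapsto B+\theta D^\perp(z_S(B))$ has Jacobian
\[
\mathcal J_B(\theta)=\det\bigl(\mathrm{Id}+\theta H_B^{-1}\Pi_SZ_{D^\perp}\bigr)=\frac{\det H_{B+\theta D^\perp}}{\det H_B}>0 .
\]
Since $Z_{D^\perp}$ has rank at most $2$, this is a polynomial in $\theta$ of degree at most $2$.

Now substitute $T_\theta$, on each $\Omega_S$, in the Gaussian integral for $\psi(W+\theta D)$. With $B=W+\sqrt t\,G$ we obtain, for all real $\theta$,
\begin{equation}\label{eq:cov}
\psi(W+\theta D)=\EE\bigl[f(z(B))\Theta(\theta)\bigr],\qquad
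\Theta(\theta)=1_\Omega(B)\,e^{\theta X-\theta^2Y}\mathcal J_B(\theta).
\end{equation}
Here $X=\langle G,D^\parallel\rangle/\sqrt t$ and $Y=\|D^\parallel\|_{HS}^2/(2t)$, and $Y\le1/2$ by \eqref{eq:par}. Taking for $f$ the indicator of $\Gamma_\kappa$ shows that $\EE\Theta(\theta)\le1$ for every $\theta$.

Let $\|\mathcal J_B\|$ be the largest modulus of a coefficient. For $B\in\Omega$, $|\theta|\le1/2$ and $r\le5$,
\[
|\Theta^{(r)}(\theta)|\le Ce^{|X|}\|\mathcal J_B\|\le C\int_{-2}^2\Theta(\theta')\,d\theta' .
\]
For the last step, integrate over $[1,2]$ or $[-2,-1]$ according to the sign of $X$, and use $\mathcal J_B>0$ and the equivalence of norms on quadratic polynomials. The right side has expectation at most $C$. So we may differentiate \eqref{eq:cov} under the expectation, and the $r$-th derivative of $\psi$ in the direction $D$ is at most $C$ in modulus. Scaling and polarization in $v$ give the mixed derivatives.
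\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}
Fix a smooth $\chi:\RR\to[0,1]$ which is $0$ below $c_0^2/16$ and $1$ above $c_0^2/9$. Put
\[
\Psi(B)=\chi(\|z(B)\|^2),\qquad t_0=\lceil N^{1/6}\rceil t_* .
\]
We shall prove that
\begin{equation}\label{eq:compare}
|\EE\Psi(A)-\EE\Psi(\sqrt{1+t_0}\,G)|\lesssim N^{-1/12}.
\end{equation}
This suffices. By Lemmas \ref{lem:spread} and \ref{lem:cert}(a), the two probabilities in the proposition are at most $\EE\Psi(A)+N^{-1}$, for (I) and (II) respectively. Lemma \ref{lem:gauss} bounds the Gaussian term, and $L^{-1/2}\le N^{-\alpha}$.

\medskip\noindent\textbf{Step 1: Adding a Gaussian component.}
Apply Lemma \ref{lem:stable} $\lceil N^{1/6}\rceil$ times. By \eqref{eq:value}, $\Psi$ is a Lipschitz function of $V$. Therefore
\[
|\EE\Psi(A)-\EE\Psi(A+\sqrt{t_0}\,G)|\lesssim N^{1/6-1/4}=N^{-1/12}.
\]

\noindent\textbf{Step 2: Interpolation.}
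Let $U_t(W)=\EE\Psi(W+\sqrt t\,G)$, and set $t=t_0+\lambda/2$. As $\lambda$ runs from $0$ to $2$, the quantity $\EE U_t(W_\lambda)$ runs from $\EE\Psi(A+\sqrt{t_0}\,G)$ to $\EE\Psi(\sqrt{1+t_0}\,G)$. Let $W^\theta$ be $W_\lambda$ with the entry $(j,i)$ replaced by $\sigma_i\theta$, and put $\phi_{ji}(\theta)=\EE U_t(W^\theta)$. For $\ell\in\{0,1\}$ and $\ell<\lambda<\ell+1$, the heat equation for $U_t$ gives
\[
\frac{d}{d\lambda}\EE U_t(W_\lambda)=\sum_{j,i}\left[\int\phi_{ji}\,d(\mu_{\ell+1}-\mu_\ell)+\frac14\int\phi_{ji}''\,d\mu_\lambda\right].
\]
Expand at $\theta=0$. All means vanish and the variance drops by $1/2$ from $\mu_\ell$ to $\mu_{\ell+1}$, so the terms in $\phi_{ji}''(0)$ cancel. The third moments of $\mu_0$ and $\mu_1$ agree. Hence
\begin{equation}\label{eq:deriv}
\left|\frac{d}{d\lambda}\EE U_t(W_\lambda)\right|\le C\sum_{j,i}\left[\sup_{|\theta|\le L/2}|\phi_{ji}^{(4)}(\theta)|+1_{\lambda>1}|\phi_{ji}'''(0)|\right].
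\end{equation}

\noindent\textbf{Step 3: The fourth derivative.}
We have $\partial_{ji}\Psi=\pm2L\chi'(\|z\|^2)y_jx_i$. Splitting this according to whether $z\in\Gamma_\kappa$ or not, write $\partial_{ji}U_t=\psi+\tilde\psi$. We first choose $\kappa$ so that $\tilde\psi$ is negligible.

For $|\theta|\le L/2$, the matrix $W^\theta+\sqrt t\,G$ differs from the admissible matrix $W_\lambda+\sqrt t\,G$ in one entry, by at most $L$. By \eqref{eq:lip} and Lemma \ref{lem:deloc}, their saddle points $z'$ and $z$ satisfy $\|z'-z\|\lesssim N^{-1/2}$ and $\|z'\|_\infty\lesssim N^{-1/2}$ w.o.p. If also $\chi'(\|z'\|^2)\ne0$, then Lemma \ref{lem:cert}(b) applies to $z$, and so $\|x'\|,\|y'\|\ge c$. Thus there is $\kappa\lesssim N^{-1/2}$ for which the event
\[
\mathcal B=\{\chi'(\|z'\|^2)\ne0,\ z'\notin\Gamma_\kappa\}
\]
fails w.o.p. Differentiating the Gaussian density and using Cauchy--Schwarz,
\[
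\EE|\partial_{ji}^r\tilde\psi(W^\theta)|\le CLt^{-r/2}\Prob(\mathcal B)^{1/2}\le N^{-10},\qquad r\le3 .
\]
The integrand defining $\psi$ is bounded by $CL\kappa^2\lesssim N^{-1}$. By Lemma \ref{lem:smooth}, its derivatives in the entries of row $j$ satisfy, at every matrix,
\begin{equation}\label{eq:psi}
|\partial^r\psi|\lesssim N^{-1}(Nt)^{-r/2},\qquad r\le5 .
\end{equation}
Taking $r=3$ gives $|\phi_{ji}^{(4)}(\theta)|\lesssim N^{-5/2}t^{-3/2}$.

\medskip\noindent\textbf{Step 4: The third derivative.}
Here $\lambda>1$, so $t\ge1/2$. The case $r=2$ of \eqref{eq:psi} is too weak to sum over all entries, and we need a cancellation. Negating row $j$ of $B$ negates $y_j$ and leaves the rest of $z$ unchanged. This preserves $\Gamma_\kappa$, and $G$ is symmetric. Hence $\psi$ is an odd function of row $j$, and so is $g=\partial_{ji}^2\psi$.

Condition on the other rows, and let $w$ be row $j$ of $W^0$. Then $2\EE g(w)=\EE g(w)-\EE g(-w)$. The entries $w_l$ are independent, with bounded third absolute moments, and $w_l$ and $-w_l$ share their first two moments. Replace $w_l$ by $-w_l$ one coordinate at a time. Taylor's formula and \eqref{eq:psi} with $r=5$ give
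\[
|\EE g(w)|\le C\sum_l\sup|\partial_{jl}^3g|\lesssim N\cdot N^{-7/2}.
\]
Thus $|\phi_{ji}'''(0)|\lesssim N^{-5/2}$.

The right side of \eqref{eq:deriv} is therefore $\lesssim N^{-1/2}t^{-3/2}$. Its integral over $\lambda$ is $\lesssim(Nt_0)^{-1/2}\lesssim N^{-1/12}$. This proves \eqref{eq:compare}, and with it Theorems \ref{thm:main} and \ref{thm:face}. \qed

\subsection{Proof of Theorem \ref{thm:zono}}
A $k$-face of $A\h$ is determined by its direction space, which is spanned by $k$ columns, and by a chamber cut out in the orthogonal complement by the columns outside that space. By Schl\"afli's bound, $M$ or fewer central hyperplanes in $\RR^{n-k}$ have at most $2\sum_{\ell<n-k}\binom{M-1}{\ell}=2^M(1-P)$ chambers. Since $f_k(\h)=\binom Nk2^M$, the upper bound follows.

For the lower bound, put the columns in uniformly random order and take $K=\{1,\dots,k\}$. Suppose $A_K$ is injective. By \eqref{eq:gordan} below, the sign vectors $\sigma$ satisfying (Transverse) are the strict sign patterns of $A_I^Ty$ for $y\perp A_K$. The theorems of Zaslavsky and Whitney \cite[Theorems 2.5 and 4.12]{St} count these patterns by the subsets of $I$ containing no broken circuit. Equivalently, their number is the number of sets $T\supset K$ such that
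\begin{equation}\label{eq:nbc}
A_i\notin\operatorname{span}\{A_l:l\in T_{<i}\}\quad\text{for all }i\le N,
\end{equation}
where $T_{<i}=\{l\in T:l<i\}$. If $A_K$ is not injective, or some $A_i$ with $i\in I$ lies in its range, both numbers are zero.

Choose $T\cap I$ by independent fair coins. By Lemma \ref{lem:faces}, the face ratio is at least the probability of \eqref{eq:nbc}. The event $|T_{<N}|\le n-1$ has probability $1-P$. On this event, \eqref{eq:nbc} holds unless it is violated at an index $i$ with $|T_{<i}|\le n-1$; call such an index bad.

Whether $i$ is the first bad index depends only on the order and on the earlier coins. So the first bad index, given that it exists, belongs to $T$ with probability at least $1/2$. In that case the first $\min(n,|T|)$ columns in $T$ are dependent. Given $T$, they form a uniformly random set of at most $n$ columns, which is dependent with probability at most $\pi(A)$. A bad index therefore exists with probability at most $2\pi(A)$. \qed

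\section{Contrasting These Results with Earlier Work}\label{sec:contrast}

\subsection{Results That Use Symmetry}
Limit theorems in the window were derived from the exact formula \eqref{eq:DT} by Hug and Schneider \cite{HS} and by Godland, Kabluchko and Th\"ale \cite{GKT}. The closest result to ours is that of Tikhomirov \cite{Ti}, who proves Corollary \ref{cor:wendel} for symmetric subgaussian $\xi$, with the smaller error $2e^{-cn}$. Symmetry reduces that problem to showing that the origin is unlikely to lie on the boundary of the convex hull. Zhou \cite{Zh} obtains Gaussian fluctuations for the value of a random matrix game, a related question, again for symmetric laws.

For absolutely continuous laws without symmetry, Wagner and Welzl \cite{WW} proved the one-sided bound $\Prob\{0\notin\operatorname{conv}(X_i)\}\ge P_{n,N}$. Equality requires every hyperplane through the origin to bisect the law. So an error term in our theorems cannot be avoided.

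\subsection{Universality of Thresholds}
Donoho and Tanner suggested that their weak threshold persists for some ensembles without orthant symmetry \cite[Section 3.3]{DT}. Universality of the location of such thresholds has since been established in several settings. Bayati, Lelarge and Montanari \cite{BLM} treat the cross-polytope. Oymak and Tropp \cite{OT} treat general cones, for symmetric entries and to within $o(N)$ rows. Related results for regression and for linear classification are in \cite{HaS,MRSS}. These theorems do not determine probabilities in the window.

Our proof borrows several ideas. Replacing entries one at a time is Lindeberg's method; see \cite{Ch}. Its combination with sup-norm bounds on optimizers appears in \cite{HaS}. Adding a small Gaussian component and matching moments is a standard strategy for random matrix spectra \cite{TV,EY}. In Lemma \ref{lem:deloc}, the comparison of one coordinate with a block of others is modeled on the work of Rudelson and Vershynin on eigenvectors \cite{RV}. The change of variables in Lemma \ref{lem:smooth} is of Kac--Rice type. The extra precision comes from the bound in that lemma, together with the cancellation in Step 4.

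\subsection{The Role of the Mean}
For the orthant, the hypothesis $\EE\xi=0$ cannot be dropped; compare \cite[Section 4]{DT}. If $\EE\xi>0$, $\EE\xi^4<\infty$ and $n/N\to\delta\in(0,1/2)$, then all column sums of $A$ are positive with probability tending to one. The vertex of the orthant then survives, although $1-P_{N-n,N}\to0$.

\section{Application: Compressed Sensing}\label{sec:cs}

Let $x_0$ be a nonnegative vector with exactly $k$ nonzero entries, or a vector in $\h$ with exactly $k$ entries outside $\{0,1\}$. Theorem \ref{thm:face} gives the number of measurements needed to determine it, to second order.

\begin{corollary}
Fix $q\in(0,1)$. In the setting of Theorem \ref{thm:main}, suppose that
\[
n=\tfrac12(N+k)+\tfrac12\Phi^{-1}(q)\sqrt{N-k}+o(\sqrt N).
\]
Then the probability that $Ax_0$ and the constraint $x\in Q$ determine $x_0$ tends to $q$, uniformly in $x_0$.
\end{corollary}

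On that event every method returning a feasible solution returns $x_0$. The signal need not be random. For example, the corollary applies to each fixed binary image measured by centered on--off masks of any fixed density in $(0,1)$.

\section{Additional Proofs}\label{sec:more}

We use Talagrand's inequality \cite[Theorem 6.6]{Ta} in the following form. Let $f$ be an $\ell$-Lipschitz function, with convex sublevel sets, of independent variables bounded by $L$. Then $f$ deviates from its median by more than $4L\ell\nu$ with probability at most $4e^{-\nu^2}$.

\subsection{Proof of Lemma \ref{lem:faces}}
Gordan's theorem, applied modulo the range of $A_K$, shows that (Transverse) is equivalent to:
\begin{equation}\label{eq:gordan}
A_K\text{ is injective, and some $y$ has }A_K^Ty=0,\ \sigma_iA_i^Ty>0\ (i\in I).
\end{equation}
This implies (Boundary). It also shows that $F$ is the set of minimizers of $y^TAx$ on $Q$. So $AF$ is a $k$-face of $AQ$ whose preimage in $Q$ is $F$. This gives the lower bound.

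Since $k<n$, any $k$-face of $AQ$ is the set of minimizers of a nonzero functional $y$. Its preimage is a face $F'$ of $Q$, and the columns indexed by the coordinates varying on $F'$ have rank $k$. Choose $k$ independent ones, and a $k$-face $F\subset F'$ on which these coordinates vary. Then $F$ satisfies (Boundary). The given face is $AQ\cap\operatorname{aff}(AF)$, so it is determined by $F$. This gives the upper bound. \qed

\subsection{Proof of Lemma \ref{lem:spread}}
The claim is unaffected by the signs of the columns, so we may assume the entries are i.i.d. For independent centered entries with bounded fourth moments, $\EE\|B\|\le C\sqrt N$ \cite{La}. Talagrand's inequality then gives the first bound.

We use the following theorem of Tikhomirov \cite{Ti2}. For each $\beta>0$ there are $c_1,m_0>0$ with this property. Let an $m\times m'$ matrix have i.i.d.\ entries $\zeta$ with $\sup_\theta\Prob\{|\zeta-\theta|\le\beta\}\le1-\beta$, and let $m\ge\max(m_0,(1+\beta)m')$. Then its least singular value exceeds $c_1\sqrt m$ with probability at least $1-e^{-c_1m}$.

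Our entries satisfy the hypothesis, by the Paley--Zygmund inequality. Let $d=\lceil c_2N\rceil$ with $c_2$ small. By \eqref{eq:dims} and a union bound over at most $2\binom Nd$ choices, w.o.p.\ all the following matrices have least singular value at least $c\sqrt N$: the matrices $B_{K\cup J}$ with $J\subset I$, $|J|=d$, and the matrices obtained by deleting $d$ rows of $B^T$.

Deleting the $d$ largest coordinates of a vector $w$ leaves Euclidean norm at most $\|w\|_1/\sqrt d$. With $w=B^Ty$ this gives the third bound. With $w=x_I$ it gives $x=x'+x''$, where $x'$ is supported on some $K\cup J$ and $\sqrt N\|x''\|\le C\|x_I\|_1$. Then $c\sqrt N\|x'\|\le\|Bx'\|\le\|Bx\|+C\|x_I\|_1$, which gives the second bound. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}
In (I), let $\cD=\cC$ and $\mathcal V=\cN(B)$. In (II), let $\cD=\cC^*$ and let $\mathcal V$ be the row space of $B$. Then $\mathcal V$ is a uniformly random subspace, of codimension $m=n$ or $m=N-n$. With $\vartheta=C_1/(L\sqrt N)$ and $C_1$ large, put
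\[
\cD^+=\{w:\dist(w,\cD)\le\vartheta\,u^Tw\}.
\]
This is a closed convex cone. It contains $\cD$ because $u\in\cC\cap\cC^*$. It is not a subspace, since it contains $u$ but not $-u$.

Assume \eqref{eq:spread} and $\|z\|\ge c_0/4$. We claim that $\mathcal V\cap\cD^+\ne\{0\}$. In (I), \eqref{eq:value} gives $\|z\|\le1$ and $u^Tx\ge c_0^2/16$. So $\|Bx\|\le1/L$, while $B^T$ has least singular value at least $c_0\sqrt N$. The projection of $x$ onto $\mathcal V$ is thus within $1/(c_0L\sqrt N)$ of $x$, and is a nonzero point of $\cD^+$. In (II), take $w=LB^Ty=s-x$. Then $\dist(w,\cC^*)\le\|z\|$ and $u^Tw\ge L\sqrt N\|z\|^2-\|z\|$, so again $0\ne w\in\cD^+$.

Let $q_{\cD}(m)$ be the probability that a uniform subspace of codimension $m$ meets $\cD$ outside the origin. We use two facts about the conic intrinsic volumes $v_j$ of a closed convex cone that is not a subspace \cite[Section 5]{ALMT}:
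\[
q_{\cD}(m)=2(v_{m+1}+v_{m+3}+\cdots),\qquad
\sum_jjv_j=\sdim\cD:=\EE\sup_{w\in\cD,\ \|w\|\le1}\langle g,w\rangle_+^2 ,
\]
where $g$ is a standard Gaussian vector. Since $q_{\cD}(0)=1$, they imply $\sum_{m=0}^{N-1}q_{\cD}(m)=\sdim\cD+\frac12$. Each point of $\cD^+$ in the unit ball is within $\vartheta$ of a point of $\cD$ in the unit ball. Hence
\begin{equation}\label{eq:sumq}
\sum_{m'=0}^{N-1}\bigl(q_{\cD^+}(m')-q_{\cD}(m')\bigr)\le3\vartheta N\le C\sqrt N/L,
\end{equation}
and every term is nonnegative.

We have $v_{k+j}(\cC)=v_j(\cC^*)=2^{-M}\binom Mj$. Thus $q_{\cC}(n)=P$ and $q_{\cC^*}(N-n)=1-P$, and consecutive values of $q_{\cD}$ differ by at most $C/\sqrt N$. Let $\Delta=q_{\cD^+}(m)-q_{\cD}(m)$. Since $q_{\cD^+}$ is nonincreasing, the term $m'=m-j$ of \eqref{eq:sumq} is at least $\Delta-Cj/\sqrt N$. As $m\ge cN$, the sum is at least $c\Delta^2\sqrt N$. Therefore $\Delta\le CL^{-1/2}$. \qed

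\subsection{Comparing Random Directions}
The remaining two proofs use the following estimate.

\begin{lemma}\label{lem:dir}
Let $R\ge0$ be convex on $\RR^d$, $d\le N$, with $\sqrt R$ $1$-Lipschitz. Let a vector $\beta\in\RR^d$ and a matrix $B'$ with $d$ rows each have independent centered entries bounded by $L$, and let $\EE|\beta_j|\ge2/L$ for all $j$. Fix $\theta\in\RR$, $\nu\ge1$ and $\|w\|\le1$, and put $r=(\EE R(\theta\beta))^{1/2}$. Then each of
\[
\sqrt{R(\theta\beta)}\ge r-CL|\theta|\nu,\qquad \sqrt{R(\theta L^{-3}B'w)}\le r+CL|\theta|\nu
\]
fails with probability at most $4e^{-\nu^2}$.
\end{lemma}

\begin{proof}
Both left sides are $|\theta|$-Lipschitz functions of the entries, with convex sublevel sets. Talagrand's inequality applies, and shows also that their medians are within $CL|\theta|$ of their $L^2$ norms. It remains to bound the $L^2$ norm of the second by $r+|\theta|$.

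The entries of $L^{-2}B'w$ are independent and centered. By Hoeffding's inequality each exceeds $\tau$ in modulus with probability at most $2e^{-L^2\tau^2/2}$. Truncating at $1/2$ and recentering, write $L^{-2}B'w=v'+v''$. Here $v'$ has independent centered entries bounded by $1$, and $\EE\|v''\|^2\le1$. For all real $\tau$,
\[
\EE|v_j'/L-\tau|\le\max(|\tau|,1/L)\le\max(|\tau|,\EE|\beta_j|-|\tau|)\le\EE|\beta_j-\tau| .
\]
So $v_j'/L$ is dominated by $\beta_j$ in the convex order. Replacing one coordinate at a time gives $\EE R(\theta v'/L)\le r^2$. The Lipschitz bound accounts for $v''$.
\end{proof}

\subsection{Removing Columns or Rows}\label{sec:cavity}
Let $B$ be admissible and truncated as in Section \ref{sec:conv}. Its entries have mean absolute value at least $c$, so its rows and columns can serve as $\beta$ in Lemma \ref{lem:dir}. For a set $J$ of columns, put
\[
\varphi_J(v)=\min_x\max_y\{\cL_B(x,y)+v^Ty\},
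\]
where $x_J=0$ and the other coordinates keep their constraints. This does not depend on $B_J$. Exchanging the minimum and maximum exhibits $\varphi_J$ as the Legendre transform of a $1$-strongly convex function. So it is convex, with $1$-Lipschitz gradient given by the optimal $y$. Put
\[
y^J=\nabla\varphi_J(0),\qquad R_J(v)=\varphi_J(v)-\varphi_J(0)-v^Ty^J .
\]
Then $R_J$ is convex, $0\le R_J(v)\le\|v\|^2/2$, and $\|\nabla R_J\|^2\le2R_J$. In particular $\sqrt{R_J}$ is $1$-Lipschitz. The value of the program with $x_J$ frozen at $\tau$ is
\begin{equation}\label{eq:frozen}
V_J(\tau)=\varphi_J(0)+R_J(LB_J\tau)+\tfrac12\|\tau\|^2-h^T\tau,\qquad h_l=a_l-LB_l^Ty^J .
\end{equation}

We work on the event $\|B\|\le C\sqrt N$. There the saddle point has norm at most $C$. The same is true after imposing $x_J=0$, or $|x_i|\le\omega$ with $\omega\ge b_i$, or the analogous restrictions on $y$. Indeed, each such program has a feasible point $z^0=(b',0)$, where $b'$ is $b$ with some coordinates possibly set to zero. Then \eqref{eq:vi} gives $\|z-z^0\|\le\|z^0+Z_Bz^0-(a,0)\|\le C$.

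\emph{Rows.} Apart from these bounds, the proofs below use only two facts about the maximizing variable: it ranges over a closed convex set, and the objective is $1$-strongly concave in it. They therefore apply to $-V=\min_y\max_x(-\cL_B)$, with $x$ and $y$ exchanged and $-B^T$ in place of $B$. The minimizing variable is then unconstrained, its $a$ and $b$ are zero, and it has $n\ge cN$ coordinates.

\subsection{Proof of Lemma \ref{lem:deloc}}
By the last paragraph it suffices to bound a coordinate $x_i$. Put
\[
m=L^{16},\qquad\omega=L^{20}N^{-1/2},\qquad\omega'=\frac{\omega}{16L^{11}},\qquad\Delta=L^{11}\omega .
\]
Fix at least $cN/m$ disjoint blocks $J'$ of $m$ columns, none containing $i$. For each block put $J=J'\cup\{i\}$ and $\eta=L\|y^J\|$. For each sign $\varsigma=\pm1$ put $r^2=\EE_{B_i}R_J(\varsigma L\omega B_i/2)$. We claim that w.o.p., for all blocks and both signs,
\begin{gather}
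\|h\|_\infty\le L^2\eta+N^{-1/2},\qquad\#\{l\in J':h_l\ge\eta/L\}\ge m/L,\label{eq:d1}\\
2R_J(\varsigma L\omega B_i/2)\ge r^2-2\Delta^2,\label{eq:d2}\\
R_J(LB_{J'}\tau)\le(r^2+\Delta^2)/4\quad\text{whenever }\|\tau\|_\infty\le\omega'.\label{eq:d3}
\end{gather}
To see this, condition on the columns outside $J$. The first bound in \eqref{eq:d1} is Hoeffding's inequality. For a unit vector $e$, the variable $B_l^Te$ is centered, with variance at least $1/2$ and fourth moment at most $C$. So it is below $-1/L$ with probability at least $c$. Since $a_l\ge0$ and the columns are independent, the second bound follows.

Next apply Lemma \ref{lem:dir} with $\theta=\varsigma L\omega/2$, $\nu=\sqrt m$, $\beta=B_i$, $B'=B_{J'}$, and all $2^m$ vectors $w\in\{\pm m^{-1/2}\}^m$. The deviation $CL|\theta|\nu$ is at most $\Delta$. This gives \eqref{eq:d2}. It also gives $R_J(LB_{J'}\tau)\le(r+\Delta)^2$ at every vertex of the cube $[-8\omega',8\omega']^m$. Convexity and $R_J(0)=0$ then give \eqref{eq:d3}.

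Suppose now that $|x_i|>\omega$. Let $\tilde x$ be the minimizer under the extra constraint that the $i$-th coordinate has modulus at most $\omega$. By strict convexity, $\tilde x_i=\varsigma\omega$ for some sign $\varsigma$. Since $\|\tilde x\|\le C$, some block has $\|\tilde x_{J'}\|\le C\sqrt{m/N}$. For this block $\|\tilde x_{J'}\|_\infty\le\omega'$ and $\|\tilde x_J\|_1\le2\omega$. By convexity, \eqref{eq:d2} and \eqref{eq:d3},
\[
R_J(LB_J\tilde x_J)\ge2R_J(\varsigma L\omega B_i/2)-R_J(-LB_{J'}\tilde x_{J'})\ge r^2/2-3\Delta^2 .
\]
Define a competitor $\tau\in\RR^J$ by $\tau_l=\omega'$ if $l\in J'$ and $h_l\ge\eta/L$, and $\tau_l=b_l$ otherwise. It satisfies all the constraints, including the extra one, and $\|\tau\|\le\Delta$. Since $\|Lb_iB_i\|\le CN^{-1/2}$, \eqref{eq:d3} and the Lipschitz bound on $\sqrt{R_J}$ give
\[
R_J(LB_J\tau)\le r^2/2+\Delta^2 .
\]
Thus $V_J(\tilde x_J)\le V_J(\tau)$ implies $h^T\tau\le h^T\tilde x_J+5\Delta^2$. By \eqref{eq:d1}, and since $\|b_J\|_1\le\omega$,
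\[
\frac{L^3\eta\,\omega}{16}=\frac mL\cdot\frac\eta L\cdot\omega'\le3\omega(L^2\eta+N^{-1/2})+5\Delta^2 .
\]
It follows that $\eta\lesssim N^{-1/2}$, and so $\|h\|\lesssim N^{-1/2}$.

Finally, the true minimizer has $V_J(x_J)\le V_J(b_J)$. By \eqref{eq:frozen},
\[
\tfrac12\|x_J\|^2-\|h\|\,\|x_J\|\le\tfrac12\|LB_Jb_J\|^2+\tfrac12\|b_J\|^2+\|h\|\,\|b_J\|\lesssim N^{-1}.
\]
Hence $|x_i|\lesssim N^{-1/2}$ in this case as well. \qed

\subsection{Proof of Lemma \ref{lem:stable}}
Put $D=\sqrt{t_*}\,G'$. We bound $V(B+D)-V(B)$ from above; the lower bound is the same statement for rows. We may truncate the entries of $G'$ at $L$, and w.o.p.\ $L\|D\|\le1$. Let $v=LDx$ and $\varphi=\varphi_\emptyset$, so that $\varphi(0)=V(B)$. Conditionally on $B$, Hoeffding's inequality shows that w.o.p.\ $|v^Ty|$ and all the $|v^Ty^{\{i\}}|$ are $\lesssim N^{-1/2}$. We claim that w.o.p.
\begin{equation}\label{eq:force}
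\varphi(v)-\varphi(0)\lesssim N^{-1/2}.
\end{equation}
If $\|x\|\le N^{-1/4}$, this follows from $R_\emptyset(v)\le\|v\|^2/2$.

Otherwise choose $i$ with $|x_i|$ largest, and put $J=\{i\}$. Choose $\omega=\pm2^{-d}$, with $d$ an integer, so that $1\le x_i/\omega<2$. Then $|\omega|\ge\|x\|/(2\sqrt N)\ge N^{-1}$, and $|\omega|\lesssim N^{-1/2}$ by Lemma \ref{lem:deloc}. Also $|h_i|\lesssim1$ w.o.p. From $V_J(x_i)\le V_J(b_i)$ and convexity,
\[
R_J(L\omega B_i)\le R_J(Lx_iB_i)\lesssim N^{-1/2}.
\]
Apply the first bound of Lemma \ref{lem:dir} with $\theta=L\omega$ and $\nu=L$, simultaneously for all $i$ and all $O(\log N)$ possible values of $\omega$. It shows that the corresponding $r$ is $\lesssim N^{-1/4}$. Now
\[
v=\theta L^{-3}G'w,\qquad w=\frac{x}{2\omega\sqrt N},\qquad\|w\|\le1 .
\]
The second bound of that lemma, applied conditionally on $B$, gives $R_J(v)\lesssim N^{-1/2}$. Since $\|Lb_iB_i\|\le CN^{-1/2}$, freezing the $i$-th coordinate at $b_i$ yields
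\[
\varphi(v)-\varphi_J(0)\le\varphi_J(v+Lb_iB_i)-\varphi_J(0)+\tfrac12b_i^2\lesssim N^{-1/2}.
\]
By \eqref{eq:frozen}, $\varphi_J(0)-\varphi(0)\le|h_ix_i|\lesssim N^{-1/2}$. This proves \eqref{eq:force}.

Let $(x_v,y_v)$ be the saddle point defining $\varphi(v)$. Then $\|y_v\|\le\|y\|+\|v\|\le C$. By strong convexity,
\[
\varphi(v)\ge\cL_B(x_v,y)+v^Ty\ge\varphi(0)+\tfrac12\|x_v-x\|^2+v^Ty .
\]
So $e=LD(x_v-x)$ has $\|e\|\lesssim N^{-1/4}$. Testing the program for $B+D$ at $x_v$, and using strong concavity,
\[
V(B+D)\le\max_{y'}\{\cL_B(x_v,y')+(v+e)^Ty'\}\le\varphi(v)+e^Ty_v+\tfrac12\|e\|^2 .
\]
Together with \eqref{eq:force}, this gives $V(B+D)-V(B)\lesssim N^{-1/4}$. \qed

\end{document}
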